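# Rational-Exponential Solutions of Bi-Riccati Delay-Differential Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soliton-type solutions of delay-differential equations are quotients of exponential polynomials, and are usually found from an ansatz. For three bi-Riccati equations studied by Berntson, we determine all solutions that are such quotients, for every nonzero complex delay. Each equation has $N$-soliton-type solutions for every $N$. We prove that these solutions, their confluent forms and two explicitly described periodic families exhaust the list.

## 1 Introduction

The initial datum of a delay-differential equation is a function, so a single equation can have explicit solutions with arbitrarily many parameters. Hirota's method produces such solutions, but does not show whether others of the same kind have been missed. We settle this question for three equations in the bi-Riccati class of Grammaticos, Ramani and Moreira [8]:

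$$u'+\bar u'=\bar u^2-u^2,\tag{1.1}$$
$$u'\bar u+u\bar u'=\bar u^2-u^2,\tag{1.2}$$
$$u'\bar u-u\bar u'=1-u^2\bar u^2.\tag{1.3}$$

Here $\bar u(z)=Tu(z)=u(z+h)$ with $h\in\mathbb C\setminus\{0\}$. We write $\partial=\mathrm d/\mathrm dz$.

Berntson [1] described elliptic solutions of these equations and their degenerations. That paper also gives one-, two- and three-soliton-type solutions of (1.2) and (1.3) on a constant background, and shows that the corresponding one-soliton ansatz fails for (1.1). Solutions with arbitrarily many solitons have since been obtained for other delay equations by reducing solutions of integrable lattices [11, 15]. These include autonomous delay Painlevé II and III equations [10].

Equation (1.1) also describes Schrödinger potentials on which a Darboux transformation acts as a translation [12, 14]. A potential admitting three such translations with sum zero is a Weierstrass function up to a constant [6], but that hypothesis is much stronger than a single fixed delay. Local singularity patterns of (1.1) and related equations are analysed in [7, 13, 14]. We know of no earlier completeness theorem for the soliton-type solutions.

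Let $\mathcal E$ be the field of *rational-exponential functions*, that is, quotients of finite sums $\sum_j p_j(z)e^{\lambda_jz}$ with polynomials $p_j$ and $\lambda_j\in\mathbb C$. Our main result, the theorem of Section 4, lists all solutions of (1.1)–(1.3) in $\mathcal E$. It assumes no bilinear form, no asymptotic behaviour and no nonresonance condition. The list contains $N$-soliton-type solutions of all three equations, including (1.1). It also contains solitons on exponential backgrounds for (1.2) and confluent solutions. Their construction is a reduction of the Darboux–Crum formulae [4], in the spirit of [10, 15]. The main work is the converse.

We first relate all three equations to the dressing chain [16]

$$U_n'+U_{n+1}'=U_{n+1}^2-U_n^2,\qquad n\in\mathbb Z.\tag{1.4}$$

Put $A_n=\partial+U_n$, $B_n=\partial-U_n$, $L_n=B_nA_n=\partial^2-V_n$ and $s_n=U_n+U_{n+1}$. Then (1.4) says that $L_{n+1}=A_nB_n$, so

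$$A_nL_n=L_{n+1}A_n,\qquad B_nL_{n+1}=L_nB_n.\tag{1.5}$$

A solution of (1.1) gives the chain $U_n=T^nu$. For a nonzero solution of (1.2) set $v_n=T^nu$, and for a solution of (1.3) set $v_n=(T^nu)^{(-1)^n}$. In both cases $(v_nv_{n+1})'=v_{n+1}^2-v_n^2$. The Miura-type substitution $U_n=(v_{n+1}-v_n')/v_n$ then gives

$$A_nv_n=v_{n+1},\qquad B_nv_{n+1}=-v_n,\qquad s_n=\frac{v_n+v_{n+2}}{v_{n+1}}.\tag{1.6}$$

Both $B_nA_n$ and $A_{n-1}B_{n-1}$ send $v_n$ to $-v_n$. Hence both equal $\partial^2-v_n''/v_n-1$, and (1.4) holds. In all three cases $U_{n+2}=T^2U_n$. We also note that (1.2) and (1.3) are invariant under $u\mapsto1/u$.

## 2 Soliton-type solutions

Let $W$ be a space of exponential polynomials with basis $\phi_1,\dots,\phi_N$. We attach to it the Wronskian $\tau$ and the monic operator $P$ with kernel $W$:

$$\tau=\operatorname{Wr}(\phi_1,\dots,\phi_N),\qquad Pf=\frac{\operatorname{Wr}(\phi_1,\dots,\phi_N,f)}{\tau},\qquad P=\partial^N-\frac{\tau'}{\tau}\partial^{N-1}+\cdots.$$

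For $W=0$ we take $\tau=P=1$. Every differential operator annihilating $W$ has $P$ as a right factor. The operator attached to $TW$ is $\bar P=TPT^{-1}$. Entire functions of $\partial$ act on exponential polynomials, and $T=e^{h\partial}$.

We call $W$ a *soliton space* if $\partial^2W\subset W$ and $W$ contains no function $e^{kz}$, $k\in\mathbb C$.

**Lemma 1.** *Let $W$ be a soliton space and $\Phi(k)=\alpha(k^2)+k\beta(k^2)$, with $\alpha$ and $\beta$ entire. Then $\Phi(\partial)W\subset W$ if and only if $\beta(\partial^2)W=0$.*

*Proof.* Entire functions of $\partial^2$ preserve $W$, so the condition is sufficient. Conversely, suppose $\partial\beta(\partial^2)W\subset W$ and $\beta(\partial^2)W\ne0$. Choose an eigenvector $\phi$ of $\partial^2$ in $\beta(\partial^2)W$. Then $\phi$ and $\phi'$ span a $\partial$-invariant subspace of $W$. This subspace contains an exponential, a contradiction. ∎

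The dispersion relations will be given by the entire functions

$$\beta_a(k^2)=\cosh kh-a\,\frac{\sinh kh}{k},\qquad \gamma_a(k^2)=a\cosh kh-k\sinh kh,$$

which satisfy

$$e^{\mp kh}(k\pm a)=k\beta_a(k^2)\pm\gamma_a(k^2).\tag{2.1}$$

Let $W$ be a soliton space. Suppose that a space $\widetilde W$ of the same dimension satisfies $(\partial+a)W\subset\widetilde W$ and $(\partial-a)\widetilde W\subset W$. Dividing on the right and comparing subleading coefficients gives

$$(\partial+U)P=\widetilde P(\partial+a),\qquad(\partial-U)\widetilde P=P(\partial-a),\qquad U=a+\frac{\tau'}{\tau}-\frac{\tilde\tau'}{\tilde\tau}.\tag{2.2}$$

Consequently

$$(\partial-U)(\partial+U)P=P(\partial^2-a^2),\qquad(\partial+U)(\partial-U)\widetilde P=\widetilde P(\partial^2-a^2).\tag{2.3}$$

Consider first (1.1). If $\beta_a(\partial^2)W=0$, then (2.1) allows the choice $\widetilde W=TW$. Shifting the first identity in (2.3) and comparing with the second gives $(\partial-\bar U)(\partial+\bar U)=(\partial+U)(\partial-U)$. Thus (1.1) has the solutions

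$$u=a+\frac{\tau'}{\tau}-\frac{\bar\tau'}{\bar\tau},\qquad\beta_a(\partial^2)W=0.\tag{2.4}$$

For the other two equations we use the implication

$$(\partial+U)u=v,\quad(\partial-U)v=-u\quad\Longrightarrow\quad(uv)'=v^2-u^2.\tag{2.5}$$

Keep $\widetilde W=TW$, and suppose that $a\pm\kappa=e^{\pm\kappa h}$. By (2.2), the nonzero function $u=Pe^{\kappa z}$ and its shift $v=\bar u$ satisfy the hypothesis of (2.5). Hence (1.2) has the solutions

$$u=c\,\big(Pe^{\kappa z}\big)^{\pm1},\qquad c\ne0,\quad\kappa=\sinh\kappa h,\quad a=\cosh\kappa h,\quad\beta_a(\partial^2)W=0.\tag{2.6}$$

For (1.3), let $a=\pm1$ and $\gamma_a(\partial^2)W=0$. Since $\gamma_a(0)\neq0$, the number $\delta=\det(\partial^2|_W)$ is nonzero. Now (2.1) allows the choice $\widetilde W=T\partial W$. From $P1=(-1)^N\operatorname{Wr}(\phi_1',\dots,\phi_N')/\tau$ and the same formula for $\widetilde P$, we get

$$(\bar P1)(\widetilde P1)=\delta.\tag{2.7}$$

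By (2.2), the functions $u=cP1$ and $v=ac\widetilde P1$ satisfy the hypothesis of (2.5). If $c^2\delta=a$, then $v=1/\bar u$, and the conclusion of (2.5) is (1.3). We obtain the solutions

$$u=c\,P1,\qquad a=\pm1,\quad\gamma_a(\partial^2)W=0,\quad c^2\delta=a.\tag{2.8}$$

To make these formulae explicit, we need the zeros of $\beta_a$ and $\gamma_{\pm1}$ as functions of $k^2$. These functions have order $1/2$, so each has infinitely many zeros. For $b(k)=k\beta_a(k^2)$ and $g(k)=\gamma_a(k^2)$ we have

$$\frac{\mathrm d^2b}{\mathrm dk^2}=h^2b+2h\sinh kh,\qquad \frac{\mathrm d^2g}{\mathrm dk^2}=h^2g-2h\cosh kh.$$

It follows that zeros with $k\ne0$ are at most double. In each case the conditions for a double zero are two linear equations for $(\cosh kh,\sinh kh)$, whose determinant vanishes only when $k^2=a^2-a/h$. So there is at most one double zero. It occurs

- for $\beta_a$, when $ah=\xi\coth\xi$ for some $\xi\ne0$ with $\sinh2\xi=2\xi$;
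- for $\gamma_a$, when $ah=\xi\tanh\xi$ for some $\xi\ne0$ with $\sinh2\xi=-2\xi$.

The origin is a zero only of $\beta_{1/h}=h^2k^2/3+\cdots$, and it is then simple.

In a soliton space each eigenspace of $\partial^2$ is one-dimensional, so each eigenvalue has a single Jordan block. The spaces in (2.4), (2.6) and (2.8) are therefore exactly those spanned by

- finitely many functions $\cosh(k_jz+c_j)$, where the $k_j^2$ are distinct nonzero zeros of the relevant dispersion function;
- optionally $(z+c_*)\sinh(k_jz+c_j)$, if one of these $k_j^2$ is the double zero;
- optionally $z+c_0$, if the origin is a zero.

The constants $c_j$, $c_*$ and $c_0$ are arbitrary.

Suppose that only functions of the first kind occur. Expansion in Vandermonde determinants shows that $\tau$ is proportional to $e^{-(k_1+\dots+k_N)z}F(z;b_j)$, where

$$F(z;b_j)=\sum_{J\subset\{1,\dots,N\}}\ \prod_{j\in J}b_je^{2k_jz}\prod_{\substack{i,j\in J\\ i<j}}\Big(\frac{k_i-k_j}{k_i+k_j}\Big)^2,\qquad b_j=e^{2c_j}\prod_{i\ne j}\frac{k_i+k_j}{k_i-k_j}.$$

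Also $\tau Pe^{\kappa z}=(-1)^Ne^{\kappa z}\operatorname{Wr}(\phi_1'-\kappa\phi_1,\dots,\phi_N'-\kappa\phi_N)$. Choosing the signs of the $k_j$ so that $k_j\ne-\kappa$, we arrive at Table 1.

**Table 1.** $N$-soliton-type solutions. The $b_j$ are free.

| equation | solution | constraints |
|---|---|---|
| (1.1) | $a+\partial\log\dfrac{F(z;b_j)}{F(z+h;b_j)}$ | $k_j\coth k_jh=a$ |
| (1.2) | $c\,e^{\kappa z}\,\dfrac{F\big(z;\frac{\kappa-k_j}{\kappa+k_j}b_j\big)}{F(z;b_j)}$ | $\kappa=\sinh\kappa h$, $\ k_j\coth k_jh=\cosh\kappa h$ |
| (1.3) | $\omega\,\dfrac{F(z;-b_j)}{F(z;b_j)}$ | $\omega^4=1$, $\ k_j\tanh k_jh=\omega^2$ |

For $N\le3$ and $\kappa=0$, the last two rows give the solutions of [1], with $\eta_j=2k_j$. For (1.3), the interaction coefficient is printed there with the opposite sign. For $N=1$, the first row is the hyperbolic degeneration of the elliptic solution of (1.1). It has degree two in $e^{2k_1z}$, which explains the failure of the degree-one ansatz in [1].

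## 3 Singularity structure

In this section $(U_n)$ is any solution of (1.4) in $\mathcal E$ with $U_{n+2}=T^2U_n$ and $s_n\ne0$ for all $n$. We show that its singularities are confined, and deduce that $L_0$ is a Darboux transform of an operator with constant coefficients. The chain can be written as

$$U_{n+1}-U_n=\frac{s_n'}{s_n},\qquad\text{or equivalently}\qquad 2U_n=s_n-\frac{s_n'}{s_n}.\tag{3.1}$$

Finitely many elements of $\mathcal E$ always lie in a field

$$K=\mathbb C(x_0,x_1,\dots,x_d),\qquad x_0=z,\quad x_i=e^{\lambda_iz},$$

with $\lambda_1,\dots,\lambda_d$ linearly independent over $\mathbb Q$. The generators are algebraically independent, and $K$ is stable under $\partial$ and $T^{\pm1}$. We choose $K$ containing $U_0$ and $U_1$, and regard it as the function field of $(\mathbb P^1)^{d+1}$. A function $f$ is *regular* along a prime divisor $D$ if $\operatorname{ord}_Df\ge0$, and is a *unit* if $\operatorname{ord}_Df=0$.

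The *boundary* divisors are $z=\infty$ and $x_i=0$, $x_i=\infty$ for $i\ge1$. Each is preserved by $T$, and the vector field $\partial$ is tangent to each. Thus restriction to a boundary divisor commutes with $\partial$ and $T$, and logarithmic derivatives are regular there. Moreover,

$$f\text{ and }f'/f\text{ cannot both vanish along }x_i=0\text{ or }x_i=\infty\quad(i\ge1).\tag{3.2}$$

Indeed, write $f=x_i^jg$ with $j\ne0$ and $g$ a unit. If $f'/f$ vanished, the restriction $g_0$ of $g$ would satisfy $g_0'=-j\lambda_ig_0$. It would then be proportional to $x_i^{-j}$, although it is a rational function of the other generators.

We say that $f$ *has a limit* if it can be restricted successively to $x_d=0,\dots,x_1=0$ and $z=\infty$ without meeting a pole. The resulting constant is denoted by $\lim f$. The limit respects sums and products, and satisfies $\lim f'=0$ and $\lim\bar f=\lim f$. Extracting a power of the relevant variable at each step shows that every logarithmic derivative has a limit, lying in $\sum_i\mathbb Z\lambda_i$. These facts remain true when the field of constants is enlarged.

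All other prime divisors are *interior*. Let $D=\{p=0\}$ be one, with $p$ an irreducible polynomial. Then $p$ does not divide $p'$. Otherwise $p'/p$ would be constant, because $\partial$ raises no degree, and $p$ would be a monomial in $x_1,\dots,x_d$. For $f$ with at most a simple pole along $D$, we may therefore define $\operatorname{res}_Df=(fp/p')|_D$. This residue vanishes exactly when $f$ is regular. Every nonzero $f\in K$ satisfies $\operatorname{res}_D(f'/f)=\operatorname{ord}_Df$.

The local residue patterns in the next proof are those of [7, 14]. The idea of balancing zeros against poles along such patterns appears, in Nevanlinna-theoretic form, in [9].

**Lemma 2.** *Along a boundary divisor, every $U_n$ is regular. Along an interior divisor, every $U_n$ has at most a simple pole with integer residue, and some $U_n$ is regular.*

*Proof.* For an orbit $O$ of prime divisors under $T^2$, put $\sigma(O)=\sum_{D\in O}\operatorname{ord}_D(s_0s_1)$. We first show that $\sigma\le0$ for every orbit except possibly $\{z=\infty\}$, and that the lemma holds on every orbit with $\sigma=0$.

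Let $D$ be a boundary divisor. If one $U_n$ has a pole along $D$, then by (3.1) all $U_n$ and all $s_n$ do, so $\sigma<0$. Otherwise all are regular. By (3.1), the function $f=s_ns_{n+1}^2s_{n+2}$ satisfies

$$f'/f=s_{n+2}-s_n=T^2s_n-s_n.$$

If $s_n$ vanished along $D$, so would $f$ and $f'/f$. When $D$ is not $z=\infty$, this contradicts (3.2), and hence $\sigma=0$.

Let $D$ be interior and put $m_n=\operatorname{ord}_Ds_n$. If the orbit is infinite, then $m_n=0$ for large $|n|$ and $\sigma=\sum_{n\in\mathbb Z}m_n$. If it has length $l$, then $m_n$ has period $2l$ and $\sigma$ is the sum of $2l$ consecutive terms. If all $m_n$ are negative, then $\sigma<0$.

Suppose instead that some $m_n\ge0$. By (3.1), that $U_n$, and hence every $U_j$, has at most a simple pole. The residues $r_j$ satisfy $r_{j+1}-r_j=m_j$, and for each $j$,

$$\text{either}\quad m_j\ge0,\ \ r_j=-m_j/2,\qquad\text{or}\quad m_j=-1,\ \ r_j+r_{j+1}\ne0.$$

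The sum $\sigma$ telescopes between two indices at which $m_j$ has the same nonnegative value. Hence $\sigma=0$.

Furthermore, $r_{n+1}=m_n/2$ lies in $\frac12\mathbb Z_{\ge0}$. Whenever $r_j>0$, the second alternative holds, so $r_{j+1}=r_j-1$ and $r_j\ne\frac12$. The residues therefore descend to $0$. Thus some $U_j$ is regular, and all the residues are integers.

It remains to show that $\sigma$ always vanishes. Let $\deg_iD\ge0$ be the number of intersections of $D$ with a generic line in the $x_i$ direction. This number is constant on orbits. Since $s_0s_1$ has as many zeros as poles on such a line,

$$\sum_O\deg_i(O)\,\sigma(O)=0,\qquad i=0,\dots,d.$$

For $i\ge1$, the divisor $z=\infty$ does not contribute. All terms are then nonpositive, so all vanish. This gives $\sigma=0$ except possibly for $z=\infty$ and the divisors $z=c$. The latter have infinite orbits, so $\sigma=0$ for them too. The relation with $i=0$ now gives $\sigma=0$ for $z=\infty$. ∎

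Next we pass from confinement to a Darboux transformation. For rational potentials, results of this kind go back to Duistermaat and Grünbaum [5]. We adapt the method of finite-dimensional invariant spaces due to Chalykh [2]; see also [3].

**Lemma 3.** *The limit $E=\lim V_0$ exists. There is a nonzero differential operator $Q$ with coefficients in $K$ such that $L_0Q=Q(\partial^2-E)$.*

*Proof.* Adjoin a transcendental constant $k$, and write $R^{(k)}=e^{-kz}Re^{kz}$ for a differential operator $R$. For each interior pole $D$ of $V_0$, choose $n=n(D)$ such that $U_n$ is regular along $D$. Choose a nonzero polynomial $\theta$ in $x_0,\dots,x_d$ that vanishes to order at least $|n(D)|$ along each such $D$. Set

$$w_j=\big(L_0^{(k)}\big)^j\theta\in K[k],\qquad j\ge0.$$

We bound the poles of $w_j$ independently of $j$. Along a boundary divisor $V_0$ is regular, so $\operatorname{ord}w_j\ge\operatorname{ord}\theta$. Along an interior divisor that is not a pole of $V_0$, every $w_j$ is regular.

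Let $D$ be an interior pole of $V_0$. Put $C=A_{n-1}\cdots A_0$ if $n>0$, and $C=B_n\cdots B_{-1}$ if $n<0$. By (1.5),

$$C^{(k)}w_j=\big(L_n^{(k)}\big)^jC^{(k)}\theta.$$

Each factor of $C^{(k)}$ lowers the order along $D$ by at most one, and $V_n$ is regular. Hence the right side is regular. On the other hand, a factor $\partial+k\pm U_i$ sends a function of order $\nu$ to one of order exactly $\nu-1$, unless $\nu\pm r_i=0$. The left side can therefore be regular only if $\operatorname{ord}_Dw_j\ge-\max|r_i|$, where the maximum is over the factors of $C$.

Thus the $w_j$ have a common denominator and numerators of bounded degree in $x_0,\dots,x_d$. They span a nonzero, finite-dimensional, $L_0^{(k)}$-invariant space $S$ over $\mathbb C(k)$.

Over the algebraic closure of $\mathbb C(k)$, take an eigenvector $w$ with eigenvalue $\mu$. With $\chi=k+w'/w$, we have $V_0=\chi'+\chi^2-\mu$. Since $\lim\chi=k+\lambda$ for some $\lambda\in\sum_i\mathbb Z\lambda_i$, the limit $E$ exists and

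$$\mu=(k+\lambda)^2-E.$$

In particular $\mu\in\mathbb C(k)$. So we may take $w$ in $S$ and, after clearing denominators, in $K[k]$. The function $\psi=e^{(k-\lambda)z}w(z,k-\lambda)$ satisfies $L_0\psi=(k^2-E)\psi$. It has the form $Qe^{kz}$, and $Q$ is the required operator. ∎

We also need the standard reduction of such an operator to minimal order.

**Lemma 4.** *Let $\ell=\partial^2-V$ with $V\in\mathcal E$, and let $E\in\mathbb C$. Suppose that $\ell Q=Q(\partial^2-E)$ for a nonzero differential operator $Q$ over $\mathcal E$. Then there is a unique soliton space $W$ with $\ell P=P(\partial^2-E)$. Every such $Q$ equals $Pq(\partial)$ for some $q\in\mathbb C[k]$.*

*Proof.* Write $Qe^{kz}=w(z,k)e^{kz}$. The condition on $Q$ is $w''+2kw'=(V-E)w$. The Wronskian $\Omega$ of two solutions satisfies $\Omega'+2k\Omega=0$. If both solutions are polynomial in $k$, this forces $\Omega=0$, so their ratio lies in $\mathbb C(k)$.

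Remove from $w$ all factors $k-c$ with $c\in\mathbb C$. Every polynomial solution is then a $\mathbb C[k]$-multiple of $w$. The equation shows that the leading coefficient of $w$ is constant, and we normalize it to $1$.

The local kernel $W$ of the corresponding operator is $\partial^2$-invariant, so it consists of exponential polynomials. It contains $e^{cz}$ exactly when $k-c$ divides $w$. Hence $W$ is a soliton space, and no other monic multiple of $w$ gives one. ∎

## 4 Rational-exponential solutions

We can now state the classification. Put $y=e^{\mathrm i\pi z/h}$.

**Theorem.** *Let $h\ne0$, and let $u$ be a nonzero rational-exponential function.*

*(a) $u$ solves (1.1) if and only if it is given by (2.4) with $a\ne0$, or is an odd rational function of $y$.*

*(b) $u$ solves (1.2) if and only if it is given by (2.6), or $\sin h=1$ and*

$$u=c\,e^{\kappa z}\prod_{l=1}^M(y-y_l)^{n_l+1}(y+y_l)^{n_l}.\tag{4.1}$$

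*Here $c\neq0$, $\kappa=\pm\mathrm i$, $M\ge0$, the $n_l$ are integers, and the $y_l$ are nonzero numbers with distinct squares satisfying*

$$\frac{2\mathrm i\kappa h}{\pi}\prod_{j\ne l}\frac{y_j+y_l}{y_j-y_l}=2n_l+1,\qquad l=1,\dots,M.\tag{4.2}$$

*(c) $u$ solves (1.3) if and only if it is given by (2.8).*

*Proof.* Section 2 shows that (2.4), (2.6) and (2.8) are solutions. For the rest, we choose the field $K$ to contain $u$.

We will use the fact that an element of $\mathcal E$ with period $H$ is rational in $e^{2\pi\mathrm iz/H}$. To see this, write it as a quotient of coprime polynomials in $x_0,\dots,x_d$. Both are eigenvectors of the shift by $H$, with the same eigenvalue. Hence both are combinations, with constant coefficients, of exponentials $e^{\lambda z}$ having a common value of $e^{\lambda H}$.

*Equation (1.1).* Every function with $\bar u=-u$ is a solution. In $\mathcal E$, these are the odd rational functions of $y$.

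Otherwise $s_n\ne0$, and Lemmas 3 and 4 give a soliton space with $L_0P=P(\partial^2-E)$. The soliton space of $L_1=TL_0T^{-1}$ is $TW$. By (1.5), $L_1A_0P=A_0P(\partial^2-E)$. Since $A_0P$ is monic of order $N+1$, Lemma 4 gives $A_0P=\bar P(\partial+a)$ for some constant $a$. Thus $T^{-1}(\partial+a)W\subset W$. Lemma 1 and (2.1)–(2.3) now yield

$$A_0P=\bar P(\partial+a),\qquad\beta_a(\partial^2)W=0,\qquad E=a^2,\tag{4.3}$$

and $u$ is given by (2.4). If $a=0$, then $T^2=-1$ on $W$, and (2.4) gives $\bar u=-u$. Hence $a\neq0$. Note that (4.3) holds for any solution of (1.1) for which a soliton space with $L_0P=P(\partial^2-E)$ exists.

*A step common to (1.2) and (1.3).* Assume that $T^2u\ne-u$, so that $s_n\ne0$ by (1.6). Put $\rho=u'/u$ and $\ell_\pm=(\partial\pm\rho)(\partial\mp\rho)$. Then $\ell_+=L_0+1$, and the symmetry $u\mapsto1/u$ exchanges $\ell_+$ and $\ell_-$.

Lemmas 3 and 4 give a soliton space $W_+$ with $\ell_+P_+=P_+(\partial^2-E_1)$, where $E_1=\lim u''/u$. Since $\ell_\mp(\partial\mp\rho)=(\partial\mp\rho)\ell_\pm$, Lemma 4 also gives a soliton space $W_-$ for $\ell_-$, and monic polynomials $q_\pm$ with

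$$(\partial\mp\rho)P_\pm=P_\mp q_\pm(\partial),\qquad q_+(k)q_-(k)=k^2-E_1.\tag{4.4}$$

Replacing $u$ by $1/u$ if necessary, we may assume that $q_+$ has a root $\kappa$. Then $\partial-\rho$ annihilates the nonzero function $P_+e^{\kappa z}$, so

$$u=c\,P_+e^{\kappa z},\qquad\kappa^2=E_1.\tag{4.5}$$

*Equation (1.2) with $T^2u\ne-u$.* The function $U_0$ solves (1.1), so (4.3) applies to $W_+$, with $a^2=\kappa^2+1$. Substituting (4.5) into $A_0u=\bar u$ gives $a+\kappa=e^{\kappa h}$. Hence $a-\kappa=e^{-\kappa h}$, and we obtain (2.6).

*Equation (1.2) with $T^2u=-u$.* Now $u$ is $e^{\mathrm i\pi z/(2h)}$ times a rational function of $y$. The function $f=\bar u/u$ is rational in $y$, and $f(y)f(-y)=-1$. Equation (1.2) becomes

$$2\frac{u'}u=f-\frac1f-\frac{f'}f.\tag{4.6}$$

The logarithmic derivatives here have only simple poles and are finite at $y=0,\infty$. So the zeros and poles of $f$ are simple and avoid $0$ and $\infty$. Therefore

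$$f=\kappa\prod_{l=1}^M\frac{y_l+y}{y_l-y},\qquad\kappa=\pm\mathrm i,\tag{4.7}$$

where the $y_l^2$ are distinct and nonzero.

Let $R_l$ be the left side of (4.2). It is the residue, with respect to $z$, of $f$ at $y=y_l$ and of $-1/f=\bar f$ at $y=-y_l$. By (4.6), $u$ has order $(R_l\pm1)/2$ at $y=\pm y_l$ and has no other zeros or poles. Also $u'/u=\kappa$ at $y=0$. This gives (4.1) and (4.2). For a function of the form (4.1), the ratio $\bar u/u$ equals (4.7) exactly when $e^{\kappa h}=\kappa$, that is, when $\sin h=1$.

Conversely, assume (4.1), (4.2) and $\sin h=1$. Then the two sides of (4.6) are rational in $y$ and finite at infinity. They have the same principal parts and agree at $y=0$, so they are equal.

*Equation (1.3).* Write the equation as

$$\frac{\bar u'}{\bar u}-\frac{u'}u=u\bar u-\frac1{u\bar u}.$$

Along a boundary divisor the left side is regular, and $\operatorname{ord}(u\bar u)=2\operatorname{ord}u$. Hence $u$ is a unit there, and its restriction again solves (1.3). Repeating this argument shows that $u$ has a nonzero limit. Consequently $T^2u\ne-u$ and $E_1=0$. So (4.5) gives $u=cP_+1$, and $q_+$ is $k$ or $k^2$.

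Since $v_1=1/\bar u$, we have $L_1=T\ell_-T^{-1}-1$. By (1.5) and Lemma 4, there are monic polynomials $t_\pm$ with

$$A_0P_+=\bar P_-t_+(\partial),\qquad B_0\bar P_-=P_+t_-(\partial),\qquad t_+(k)t_-(k)=k^2-1.\tag{4.8}$$

Comparing orders in (4.4) and (4.8) gives $\deg t_+=\deg q_+$.

Suppose that this degree is two. Then $q_-=t_-=1$, so $W_-$ and $TW_-$ are hyperplanes in $W_+$. Moreover $\partial^2W_+\subset W_-$ and $(\partial^2-1)W_+\subset TW_-$. Computing the trace of $\partial^2$ on $W_+$ in these two ways gives

$$\operatorname{tr}\big(\partial^2|_{W_-}\big)=\operatorname{tr}\big(\partial^2|_{TW_-}\big)+1.$$

This is impossible, because $T$ commutes with $\partial^2$.

Hence $q_+=q_-=k$, and no replacement of $u$ by $1/u$ was needed. Also $t_+=k+a$ with $a=\pm1$. From (4.4) and (4.8) we get $W_-=\partial W_+$ and $(\partial+a)W_+\subset TW_-$. Thus $\partial T^{-1}(\partial+a)$ preserves $W_+$. By (2.1), its symbol is $k^2\beta_a+k\gamma_a$, so Lemma 1 gives $\gamma_a(\partial^2)W_+=0$. Finally, $A_0u=1/\bar u$ and (2.7) give $c^2\delta=a$. This is (2.8). ∎

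We record two consequences. First, every solution in Table 1 satisfies $L_0P=P(\partial^2-a^2)$, by (2.3). Lemma 4 shows that for fixed $a$, the solution determines $W$. The $N$ parameters $b_j$ are therefore all essential.

Second, the theorem determines all rational solutions. For these we may take $K=\mathbb C(z)$, and the proofs of Lemmas 3 and 4 produce an operator $P$ with rational coefficients. If such an operator annihilates $\cosh(kz+c)$ with $k\neq0$, it also annihilates $e^{kz}$. Hence $W$ is zero or is spanned by $z+c_0$. The only nonconstant rational solutions of (1.1) are thus

$$u=\frac1h+\frac1{z+c_0}-\frac1{z+c_0+h}.$$

Equation (1.2) has nonconstant rational solutions only for $h=1$, namely $c(z+c_0)^{\pm1}$. Equation (1.3) has none.

## 5 Conclusions

We have found all rational-exponential solutions of three bi-Riccati equations. The three-soliton-type solutions of [1] belong to infinite hierarchies, and the reduced dressing chain (1.1) has such a hierarchy as well. Together with their confluent forms, these hierarchies are complete for (1.3) at every delay, and for (1.2) whenever $\sin h\ne1$. The only further solutions are those of (1.1) with $\bar u=-u$ and those of (1.2) with $T^2u=-u$, which are described in the theorem.

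Singularity confinement was derived rather than assumed: it follows from the balance of zeros and poles in Lemma 2. Our proofs use the algebraic structure of $\mathcal E$. They do not classify elliptic solutions, or meromorphic solutions specified only by a growth condition.
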